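\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[Kraichnan's logarithmic spectrum]{Kraichnan's logarithmic spectrum for the EDQNM closure of two-dimensional turbulence}
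\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1971 Kraichnan predicted that the enstrophy cascade of two-dimensional turbulence has the energy spectrum $C\eta^{2/3}k^{-3}(\log k)^{-1/3}$. We prove this law, pointwise in $k$ and with an explicit constant, for every steady state of the eddy-damped quasi-normal Markovian (EDQNM) closure with small viscosity and drag. The range of wavenumbers is optimal, and no locality, scaling, or flux hypothesis is made. We also show that steady states exist and carry a dual cascade. The proof rests on a martingale structure in the triad interactions and on ruling out condensation onto a thin shell.
\end{abstract}

\maketitle

\section{Introduction}

A two-dimensional ideal fluid conserves both energy and enstrophy, and this shapes its turbulence. In the theory of Kraichnan, Leith, and Batchelor \cite{Kra67,Lei68,Bat69}, a fluid stirred at an intermediate scale sends its energy to large scales and its enstrophy to small scales. If enstrophy is injected at rate $\eta$, dimensional analysis gives the spectrum $\eta^{2/3}k^{-3}$ at small scales. This is not self-consistent: every octave would contribute equally to the mean square strain, so the flux would grow with $k$. Kraichnan \cite{Kra71} repaired the prediction with a logarithm:
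\begin{equation}\label{eq:law}
E(k)\sim C\,\eta^{2/3}k^{-3}(\log k)^{-1/3}.
\end{equation}

For the Navier--Stokes equations, \eqref{eq:law} appears far out of reach. The law was not derived from those equations, however. It came from a \emph{spectral closure}, a nonlinear kinetic equation for $E$ that keeps the triad interactions of the Euler equations and both conservation laws. Even for closures, the evidence has been numerical, or has consisted of asymptotic expansions that assume a constant flux and a slowly varying spectrum. Whether the solutions of a closure actually have these properties has, as far as we know, remained open.

We settle this question for the steady states of the most widely used closure, the EDQNM equation \cite{Ors70,Lei71,PLAB75}.

\subsection{Results for the EDQNM closure}

Let $n_{\bk}=|\bk|E(|\bk|)/2\pi$ be the isotropic enstrophy density on $\R^2$. For $\bk+\bp+\bq=0$, let $A_{\bk}=(\bp\times\bq)(|\bp|^{-2}-|\bq|^{-2})$, and define $A_{\bp},A_{\bq}$ cyclically. The EDQNM equation with viscosity $\nu$ and linear drag $\alpha$ is
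\begin{equation}\label{eq:edqnm}
\partial_tn_{\bk}+2(\alpha+\nu|\bk|^2)n_{\bk}
=2\int_{\R^2}\theta\,A_{\bk}\big(A_{\bk}n_{\bp}n_{\bq}+A_{\bp}n_{\bq}n_{\bk}+A_{\bq}n_{\bk}n_{\bp}\big)\,d\bp+f_{\bk}.
\end{equation}
Writing $k=|\bk|$ and so on, the triad relaxation time is
\begin{equation}\label{eq:theta}
\theta=\frac1{\gamma(p)+\gamma(q)+\gamma(k)},\qquad
\gamma(k)=\alpha+\nu k^2+\lambda\Omega(k)^{1/2},\qquad
\Omega(k)=\int_0^kq^2E(q)\,dq,
\end{equation}
where $\lambda>0$ is a fixed constant. This is the standard form of the model; see \cite{PLAB75,Les08}, and \cite{BB10} for the inclusion of drag.

The energy injection spectrum is $F=2\pi f/k$. We take $F$ to be any finite nonnegative measure with compact support in $(0,\infty)$ that is \emph{not concentrated at a single wavenumber}. We write $k_-<k_+$ for the extreme points of its support, and
\[
\eps=\int F(dk),\qquad \eta=\int k^2F(dk)
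\]
for the injection rates of energy and enstrophy. Steady states are defined in Definition~\ref{def:steady}. They are only assumed to be measures with finite energy and finite dissipation. Finally, set
\[
c_0=1-2\log\tfrac32,\qquad C_K=\Big(\frac{2\lambda^2}{3c_0^2}\Big)^{1/3}.
\]
The value $\lambda=0.4$ used in \cite{BB10} gives $C_K\approx1.44$.

\begin{theorem}[Kraichnan's logarithmic law]\label{thm:main}
For all $\alpha,\nu\in(0,1]$, a steady state exists. Moreover, for every $\xi>0$ there is $\tau(\xi,F,\lambda)>0$ such that the following holds for all $\alpha,\nu\in(0,1]$ and every steady state. If
\begin{equation}\label{eq:range}
k\ge\tau^{-1},\qquad \alpha(\log k)^{2/3}\le\tau,\qquad \nu k^2(\log k)^{-1/3}\le\tau,
\end{equation}
then $E$ is a continuous function near $k$, and
\[
\Big|\frac{E(k)}{C_K\eta^{2/3}k^{-3}(\log k)^{-1/3}}-1\Big|\le\xi,\qquad
\Big|\frac{\Omega(k)}{\frac32C_K\eta^{2/3}(\log k)^{2/3}}-1\Big|\le\xi .
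\]
\end{theorem}

\begin{remark}
The last two conditions in \eqref{eq:range} are optimal up to the constant $\tau$. If the law held much further, then drag or viscosity would remove enstrophy at a rate exceeding $\eta$. The hypothesis on $F$ is also needed. If $F$ is a point mass, then a point mass at the same wavenumber is a steady state with no cascade. This is the closure analogue of the laminar flows discussed in \cite{CFM94}.
\end{remark}

Let $D=2(\alpha+\nu k^2)E\,dk$ be the energy dissipation measure. The fluxes of energy and enstrophy through the wavenumber $k$ are
\[
\Pi_E(k)=\int_{(0,k]}(F-D)(dq),\qquad \Pi_Z(k)=\int_{(0,k]}q^2(F-D)(dq).
\]

\begin{corollary}[Dual cascade]\label{cor:dual}
Consider any sequence of steady states with $\alpha,\nu\to0$, and let $k$ vary along it.
\begin{enumerate}
\item If $k<k_-$ and $\alpha/k^2\to0$, then $\Pi_E(k)\to-\eps$ and $\Pi_Z(k)\to0$.
\item If \eqref{eq:range} holds with $\tau\to0$, then $\Pi_E\to0$ and $\Pi_Z\to\eta$ uniformly on $[k_+,k]$.
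\item The viscous enstrophy dissipation $2\nu\int q^4E\,dq$ tends to $\eta$ if and only if $\alpha(\log\nu^{-1})^{2/3}\to0$. In that case the total enstrophy is asymptotic to $\frac32C_K\eta^{2/3}(\frac12\log\nu^{-1})^{2/3}$.
\end{enumerate}
\end{corollary}

\begin{remark}
In the inverse cascade range we obtain the flux, but we do not prove the $k^{-5/3}$ spectrum. We also make no claim about uniqueness of steady states, about time-dependent solutions, or about the Navier--Stokes equations.
\end{remark}

\subsection{Notation and general results}

\subsubsection{Notation and definitions}

Implicit constants in $\lesssim$ and $\approx$, and the constants $c,C>0$, depend only on $F$ and $\lambda$ unless indicated. They never depend on $\alpha,\nu\in(0,1]$ or on the steady state. We use the enstrophy measure $Z(dk)=k^2E(k)\,dk$, so that $\Omega(k)=Z((0,k])$ and $D=2(\alpha+\nu k^2)k^{-2}Z$. \emph{The symbol $\iint$ always means integration over $0<p<q$ against $Z(dp)Z(dq)$}, with any further restrictions written as subscripts.

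For $p<q$, let $\E=\E_{p,q}$ denote expectation over a variable $k\in[q-p,q+p]$ with the probability density
\[
m_{p,q}(k)=\frac{\sqrt{((q+p)^2-k^2)(k^2-(q-p)^2)}}{\pi p^2k},
\quad\text{and let}\quad
w=w(p,q)=\frac{2(q^2-p^2)^2}{p^2q^4}.
\]
Note that $w\approx(1-p/q)^2p^{-2}$ and $w\le2p^{-2}$. For a Lipschitz function $\phi:[0,\infty)\to\R$, let $\ell$ be the affine function that agrees with $\phi$ at $p^2$ and $q^2$. The weak form of the collision term, derived in Section~\ref{s:triads}, is
\begin{equation}\label{eq:Q}
Q(\phi)=\iint w\,\E\big[\theta\,(\phi-\ell)(k^2)\big].
\end{equation}

\begin{definition}[Steady states]\label{def:steady}
A steady state is a nonnegative measure $Z$ on $(0,\infty)$ with $\int(k^{-2}+k^2)Z(dk)<\infty$ such that, for all Lipschitz $\phi$,
\begin{equation}\label{eq:weak}
\int\phi(k^2)\,(D-F)(dk)=Q(\phi).
\end{equation}
If $Z$ has an atom at $p$, then $\theta$ is averaged over values of $\Omega(p)$ uniformly distributed in $[\Omega(p-),\Omega(p)]$. The same is done, independently, at $q$.
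\end{definition}

This convention for atoms is the one that makes $Q$ weakly continuous.

\subsubsection{Bounds for all steady states}

Theorem~\ref{thm:main} follows from the next three results.

\begin{proposition}[Existence]\label{prop:exist}
For all $\alpha,\nu\in(0,1]$, there is a steady state.
\end{proposition}

\begin{theorem}[Uniform upper bounds]\label{thm:upper}
Every steady state satisfies, for all $s>0$,
\[
Z([s,2s])\,\gamma(2s)\lesssim1,\qquad \Omega(s)\lesssim(\log(2+s))^{2/3}.
\]
\end{theorem}

We call a sequence of quadruples $(\alpha,\nu,Z,k_*)$ \emph{inertial} if each $Z$ is a steady state and
\[
k_*\to\infty,\qquad\alpha(\log k_*)^{2/3}\to0,\qquad\nu k_*^2(\log k_*)^{-1/3}\to0.
\]

\begin{theorem}[Local flux law]\label{thm:local}
Along any inertial sequence, $E$ is eventually continuous near $k_*$, and
\[
k_*^3E(k_*)\,\Omega(k_*)^{1/2}\to\lambda\eta/c_0 .
\]
\end{theorem}

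\section{Discussion and previous results}

\subsection{The logarithmic correction in spectral closures}

Kraichnan \cite{Kra71} obtained \eqref{eq:law} in the test-field model, by keeping only the triads that have one very short leg. The corresponding expansions for EDQNM are discussed in \cite{PLAB75,Les08}, and for generalized two-dimensional fluids in \cite{IW16}. Our constant $C_K$ is the one that such an expansion produces. What is new is that every steady state is shown to lie in the regime where the expansion applies.

Bowman \cite{Bow96a,Bow96b} refined the prediction and confirmed it numerically in the test-field model. Recently, Chekroun and McWilliams \cite{CM26} obtained the dual cascade spectra for a new closure, under locality and stationary-flux assumptions. The rigorous work on closures that we know of concerns models without eddy damping, such as the closure of the Burgers equation in \cite{BPFS79}.

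\subsection{The Navier--Stokes equations}

Bedrossian, Coti Zelati, Punshon-Smith, and Weber \cite{BCPW20} derived the flux laws of the dual cascade for the stochastic Navier--Stokes equations, conditionally on anomalous dissipation hypotheses. Corollary~\ref{cor:dual} is an unconditional counterpart for the closure. Constantin and Ramos \cite{CR07} proved that with a fixed positive drag, the enstrophy dissipation vanishes with the viscosity. Part (3) of the corollary shows, for the closure, exactly how fast the drag must vanish for viscosity to absorb all of the enstrophy.

\subsection{Kinetic equations and passive scalars}

Equation \eqref{eq:edqnm} resembles a wave kinetic equation. For those, cascade states have been constructed and studied near the Kolmogorov--Zakharov spectrum; see \cite{CDG24,Wan26}. Our use of convex test functions parallels the monotonicity formula of Escobedo and Vel\'azquez \cite{EV15}. The difference is that the kernel $\theta$ depends on the solution, and this destroys the monotonicity. Our existence proof follows the truncation and fixed point scheme used for coagulation equations in \cite{FLNV21}.

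At high wavenumbers, vorticity behaves like a passive scalar in the strain of the larger eddies. For passive scalars, Cooperman and Rowan \cite{CR25} and Rowan \cite{Row25} turn a flux inequality into a lower bound on the spectrum, using an upper bound to discard distant wavenumbers. We use this device in Lemma~\ref{lem:inertial}.

\section{Overview of the argument}

\subsection{Overview of the upper bounds}

Under $\E_{p,q}$, the variable $k^2$ has a Marchenko--Pastur law with mean exactly $q^2$. If $\theta$ did not depend on $k$, Jensen's inequality would give $Q(\phi)\ge0$ for all convex $\phi$. This is a form of the spectral spreading described by Fj\o rtoft \cite{Fjo53}. In fact $\theta$ decreases in $k$, so testing with $(x-r^2)_+$ gives
\[
J(r)=P(r)-N(r),\qquad P,N\ge0 .
\]
Here $J$ is bounded by the injection rates, $P$ controls the enstrophy near $r$, and $N$ is caused by the variation of $\theta$.

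We absorb $N$ by working downward from $k=\infty$. Proposition~\ref{prop:causal} shows that $P(r)$ is bounded as long as the enstrophy \emph{above} $r$ is small compared with $\Omega(r)$. Nothing is assumed below $r$. Let $r_0$ be the wavenumber where this smallness first fails. If $\Omega(r_0)$ were large, almost all of it would sit on a thin shell, and that shell would dissipate almost all of the energy. Just outside the shell, $J$ would then grow linearly while $P$ grows only quadratically. This contradicts $J\le P$.

\subsection{Overview of the local flux law}

In the inertial range, the upper bounds give $N\to0$ and $P\to\eta$. Now $P(r)$ is an average of the spectrum over windows of many different widths around $r$. To get a pointwise statement, we show that the spectrum is almost harmonic for a jump process whose jumps have these same widths. At a penalized maximum or minimum, the spectrum must therefore be close to its window averages, and the identity $P=\eta+o(1)$ determines its value.

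\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:dual}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:exist}. By Theorem~\ref{thm:local}, for each $\xi$ there is a small $\tau$ such that \eqref{eq:range} implies
\begin{equation}\label{eq:ode}
k\frac{d}{dk}\Omega(k)^{3/2}=\frac32k^3E(k)\Omega(k)^{1/2}=\frac{3\lambda\eta}{2c_0}(1+O(\xi)).
\end{equation}
If $k$ satisfies \eqref{eq:range}, then so does every point of $[\tau^{-1},k]$. Theorem~\ref{thm:upper} gives $\Omega(\tau^{-1})^{3/2}\lesssim\log\tau^{-1}$. Integrating \eqref{eq:ode}, we get $\Omega(k)^{3/2}=\frac{3\lambda\eta}{2c_0}(1+O(\xi))\log k$ once $k$ is large enough in terms of $\tau$ and $\xi$. Substituting this into \eqref{eq:ode} gives the formula for $E$. It remains to decrease $\tau$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
The enstrophy balance \eqref{eq:balance} gives $Z((\nu^{-1/2},\infty))\le\eta/2$. Theorem~\ref{thm:upper} gives $Z([s,2s])\lesssim1$ for all $s$, and therefore
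\[
D((k,\infty))\lesssim\alpha k^{-2}+\nu(\log(2+\nu^{-1}))^{2/3}.
\]
This proves the claims about $\Pi_E$. In (1), $|\Pi_Z(k)|\lesssim\alpha+\nu$. In (2), the claim about $\Pi_Z$ is Lemma~\ref{lem:inertial}(a).

For (3), the viscous dissipation equals $\eta-2\alpha\Omega(\infty)$. If $\alpha(\log\nu^{-1})^{2/3}\to0$, apply Theorem~\ref{thm:main} at $k=\nu^{-1/2}$. Otherwise, pass to a subsequence on which this quantity is bounded below. Apply the theorem at the $k$ defined by $\alpha(\log k)^{2/3}=\tau$, with $\tau$ small and fixed. This gives $\alpha\Omega(\infty)\gtrsim\tau$.
\end{proof}

\section{The flux identity}

\subsection{Triad geometry}\label{s:triads}

Multiply the collision term of \eqref{eq:edqnm} by $\phi(k^2)/k^2$, integrate, and relabel so that every term contains $n_{\bp}n_{\bq}$. If $\vartheta$ is the angle between $\bp$ and $\bq$, then
\[
A_{\bk}\Big(A_{\bk}\frac{\phi(k^2)}{k^2}+A_{\bp}\frac{\phi(p^2)}{p^2}+A_{\bq}\frac{\phi(q^2)}{q^2}\Big)
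=\frac{(q^2-p^2)^2\sin^2\vartheta}{p^2q^2k^2}\,(\phi-\ell)(k^2).
\]
For $p<q$, the image of the measure $2q^2k^{-2}\sin^2\vartheta\,\frac{d\vartheta}{2\pi}$ under $\vartheta\mapsto k$ is $m_{p,q}(k)\,dk$. This gives \eqref{eq:Q}.

\begin{lemma}\label{lem:mp}
We have $\E k^2=q^2$ and $\E(k^2-q^2)^2=p^2q^2$. The density of $u=(k-q)/p$ on $[-1,1]$ lies between $c\sqrt{1-u^2}$ and $C$. For $p\le q/2$, it is comparable to $\sqrt{1-u^2}$ and equals $\frac2\pi\sqrt{1-u^2}\,(1+O(p/q))$.
\end{lemma}

\begin{proof}
The variable $x=k^2$ has density $\sqrt{(x_+-x)(x-x_-)}/(2\pi p^2x)$, where $x_\pm=(q\pm p)^2$. Its first two moments are semicircle integrals, equal to $q^2$ and $q^2(p^2+q^2)$. The density of $u$ is
\[
\frac1\pi\sqrt{1-u^2}\;\frac{\sqrt{(k+q+p)(k+q-p)}}{k}.
\]
The last factor lies between $1$ and $\sqrt{8q/k}$, and $k\ge q(1+u)/2$. The claims follow.
\end{proof}

Since $|(\phi-\ell)(k^2)|\le2\operatorname{Lip}(\phi)|k^2-q^2|$, the integrand in \eqref{eq:Q} is $\lesssim\alpha^{-1}\operatorname{Lip}(\phi)\,q/p$. So $Q(\phi)$ converges absolutely.

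When $p<q$ are fixed, we write $\theta(k)$ for $\theta(p,q,k)$. From \eqref{eq:theta}, for $k\le k'$,
\begin{equation}\label{eq:thetabounds}
\frac1{3\gamma(q\vee k)}\le\theta(k)\le\frac2{\gamma(q)},\qquad
0\le\theta(k)-\theta(k')\le\frac{\gamma(k')-\gamma(k)}{\gamma(q-)^2}.
\end{equation}
The factor $2=\int_0^1t^{-1/2}dt$ accounts for a possible atom at $q$.

\subsection{The positive and negative parts of the flux}

Affine test functions give
\begin{equation}\label{eq:balance}
\int D(dk)=\eps,\qquad\int k^2D(dk)=\eta .
\end{equation}
Let $J(r)=Q((x-r^2)_+)$ and $h(r)=r^2/(1+r^2)$. By \eqref{eq:weak} and \eqref{eq:balance},
\begin{equation}\label{eq:J}
J(r)=\int(k^2-r^2)_+(D-F)(dk)=\int(r^2-k^2)_+(D-F)(dk)\le\min(\eta,\eps r^2)\lesssim h(r).
\end{equation}
Define
\[
B_r=\begin{cases}(k^2-r^2)_+,&q\le r,\\(r^2-k^2)_+,&q>r,\end{cases}
\qquad
\rho=\frac{r^2-p^2}{q^2-p^2}\le\frac{r^2}{q^2}\quad\text{for }p<r<q .
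\]
For $\phi(x)=(x-r^2)_+$, the quantity $(\phi-\ell)(k^2)$ equals $B_r-\rho(q^2-k^2)$ if $p<r<q$, and equals $B_r$ otherwise. Since $\E k^2=q^2$, we get $J=P-N$, where
\begin{equation}\label{eq:PN}
P(r)=\iint w\,\E[\theta B_r],\qquad
N(r)=\iint_{p<r<q}w\rho\,\E\big[(\theta(k)-\theta(q))(q^2-k^2)\big].
\end{equation}
As $\theta$ is nonincreasing, $N\ge0$. Hence $J\le P$.

We record three bounds on $B_r$:
\begin{equation}\label{eq:B}
B_r\lesssim q\,(p-|q-r|)_+,\qquad
\int_0^\infty\E B_s\,\frac{ds}s\le\frac{p^2}2,\qquad
w\,\E B_r\lesssim\Big(1-\frac pq\Big)^2\frac{r^3}{q^3}\quad\text{if }q\ge2r .
\end{equation}
The first holds because $|k-q|\le p$. The second follows from $\int B_s\,ds/s\le(k^2-q^2)^2/2q^2$. For the third, $B_r\neq0$ forces $p\ge q/2$, and the event $k<r$ has probability $\lesssim r/p$.

\begin{lemma}\label{lem:Pupper}
For $R\ge2r$,
\begin{equation}\label{eq:Pint}
\int_0^rP(s)\frac{ds}s\lesssim\Omega(R)^{3/2}+\iint_{q>R}\Big(1-\frac pq\Big)^2\frac{r^3}{q^3\gamma(q)} .
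\end{equation}
Also, $P(r)\lesssim\alpha^{-1}r^4(\int k^{-2}Z(dk))^2$. Every steady state satisfies $\int k^{-3}Z(dk)<\infty$.
\end{lemma}

\begin{proof}
By the second bound in \eqref{eq:B}, the pairs with $q\le R$ contribute $\lesssim\iint_{q\le R}\gamma(q)^{-1}\lesssim\Omega(R)^{3/2}$ to \eqref{eq:Pint}. The third bound handles $q>R$.

If $B_r\ne0$, then $B_r\le4r^2$ and $q-p\le r$. The latter gives $w\lesssim r^2p^{-2}q^{-2}$, and the bound on $P$ follows. Finally, for $r<k_-$, \eqref{eq:J} gives $\alpha r^2\int_{k\le r/2}k^{-2}Z(dk)\le J(r)\le P(r)$. So the energy below $r/2$ is $O(r^2)$ as $r\to0$, which implies the last claim.
\end{proof}

\section{Uniform upper bounds}

Fix a steady state. For $r>0$, let
\[
\Delta(r)=\frac1{\Omega(r)}\int_{q>r}\frac{1+r^2}{1+q^2}\,Z(dq),
\]
with $\Delta(r)=\infty$ if $\Omega(r)=0$. This function is right-continuous. It tends to $\infty$ as $r\to0$ and to $0$ as $r\to\infty$. For $\delta\in(0,1]$ to be fixed below, define
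\[
r_0=\inf\{r:\Delta(s)\le\delta\text{ for all }s\ge r\}\in(0,\infty),\qquad
S=\sup_{s\ge r_0}\frac{P(s)}{h(s)}.
\]
Then $\Delta(r_0)\le\delta$. Also $S<\infty$, since $P\lesssim\alpha^{-1}\iint q/p$. Until $\delta$ is fixed, no constant depends on it.

For $s\ge r_0$ we have the doubling bounds
\begin{equation}\label{eq:doubling}
Z((s,2s])\le4\Delta(s)\Omega(s),\qquad\gamma(2s)\le4\gamma(s).
\end{equation}
Suppose that $r_0\le r<q$ and $k\le k'\le2q$, with $k'\ge r$. Then \eqref{eq:thetabounds} and \eqref{eq:doubling} give
\begin{equation}\label{eq:thetareg}
\theta(k)\approx\frac1{\gamma(q)},\qquad
\theta(k)-\theta(k')\lesssim\frac{\nu(k'^2-k^2)}{\gamma(q)^2}+\frac{Z((k,k'])}{\gamma(q)\Omega(r)} .
\end{equation}
The viscous term in \eqref{eq:thetareg} will always be controlled by
\begin{equation}\label{eq:V}
\iint_{p<r<q}w\rho\,\frac{\nu\,\E(k^2-q^2)^2}{\gamma(q)^2}
\lesssim\frac{\nu r^2\Omega(r)Z((r,\infty))}{\gamma(r)^2}
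\lesssim V(r):=r^2D((r,\infty))\lesssim h(r).
\end{equation}

\subsection{Absorbing the negative part}

\begin{lemma}\label{lem:Plower}
For $r\ge r_0$ and $\tau\in(0,1)$,
\begin{align}
\iint_{|q-r|\le(1-\tau)p}w\,pq&\lesssim_\tau\gamma(r)P(r),\label{eq:Plower}\\
\iint_{r\le q\le2r}(1-p/q)^2&\lesssim\gamma(r)h(r)S.\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Let $|q-r|\le(1-\tau)p$, so that $q\approx_\tau r$. By Lemma~\ref{lem:mp}, with probability $\gtrsim_\tau1$ the variable $k$ lies on the far side of $r$ from $q$, at distance at least $\tau p/2$ from $r$. On this event $B_r\gtrsim_\tau pq$ and $\theta\gtrsim_\tau1/\gamma(r)$. This proves \eqref{eq:Plower}.

Now apply \eqref{eq:Plower} with $\tau=1/2$ at each level $s\in[r,3r]$, and average over $s$. A pair with $q\in[r,2r]$ is counted for all $s\in[q,q+p/2]$. This gives \eqref{eq:mass}.
\end{proof}

\begin{lemma}\label{lem:window}
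For $r\ge r_0$,
\[
T(r):=\iint_{p<r<q}\frac{r^2}{q^2}\,\frac{w\,pq}{\gamma(q)}\,Z\big(\{q'>r:|q'-q|\le p\}\big)\lesssim\Omega(r)\Delta(r)h(r)S .
\]
\end{lemma}

\begin{proof}
Let $s=2^jr$ with $j\ge0$, and consider $q\in(s,2s]$. Then both $q$ and $q'$ lie in $I_j=(r\vee\frac s2,3s]$. We claim that these $q$ contribute $\lesssim4^{-j}Z(I_j)h(s)S$. For $p\ge s/8$ we have $w\,pq\lesssim(1-p/q)^2$, so the claim follows from \eqref{eq:mass}.

For $p<s/8$ we have $w(p,q)\approx p^{-2}$ for all $q\in I_j$. Partition $I_j$ into intervals of length at most $p/2$ and use $2xy\le x^2+y^2$ on their masses. This gives
\[
Z\otimes Z\{q,q'\in I_j:|q-q'|\le p\}\lesssim Z\otimes Z\{q,q'\in I_j:|q-q'|\le p/2\}.
\]
Apply \eqref{eq:Plower} at the level $q'$. The contribution is then $\lesssim4^{-j}\int_{I_j}P(q')Z(dq')$, which proves the claim.

Finally, $4^{-j}h(s)=h(r)\frac{1+r^2}{1+s^2}$, and the $I_j$ have bounded overlap. Summing over $j$ completes the proof.
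\end{proof}

\begin{proposition}\label{prop:causal}
For $r\ge r_0$,
\[
J(r)\ge cP(r)-C\Delta(r)h(r)S-CV(r).
\]
\end{proposition}

\begin{proof}
Only the pairs with $p<r<q$ need to be estimated. Let $\Psi=B_r-\rho(q^2-k^2)$ and $\theta_+(k)=\theta(k\vee r)$. For $k<r$, we have $\Psi=-(1-\rho)(k^2-p^2)$. Therefore
\begin{align}
\E[\theta\Psi]\ge{}&\theta(r)\E B_r-\rho\,\E\big[(\theta_+(k)-\theta(q))(q^2-k^2)\big]\notag\\
&-(1-\rho)\,\E\big[(\theta(k)-\theta(r))(k^2-p^2)\one_{p<k<r}\big].\label{eq:three}
\end{align}
By \eqref{eq:thetareg}, the first term is comparable to $\E[\theta B_r]$. By \eqref{eq:thetareg} and \eqref{eq:V}, the total contribution of the second is $\lesssim V(r)+T(r)/\Omega(r)$. Lemma~\ref{lem:window} bounds this as required.

For the third term, choose $C_1$ with $\theta(k)\le C_1\theta(r)$. For $k<r$ we have
\begin{equation}\label{eq:rho}
(1-\rho)(k^2-p^2)\le\rho\,(q^2-r^2).
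\end{equation}
So the event $r^2-k^2\ge2C_1(q^2-r^2)$ contributes at most $\frac12\theta(r)\E B_r$, which is absorbed by the first term.

It remains to treat the event $p<k<r$, $r^2-k^2<2C_1(q^2-r^2)$. On it, $q\le k+p\le2k$. This gives $q\le2r$ and $r-k\le4C_1(q-r)$. Since $(r-k)+(q-r)\le p$, we obtain
\[
r-k\le(1-\tau)p,\qquad\tau=(4C_1+1)^{-1}.
\]
We bound $\theta(k)-\theta(r)$ by \eqref{eq:thetareg}. By \eqref{eq:rho} and \eqref{eq:V}, the viscous part contributes $\lesssim V(r)$. In the other part, write $Z((k,r])$ as an integral over $q'\in(k,r]$. Then $p<q'\le r$ and $r-q'\le(1-\tau)p$. We have $w(p,q)(1-\rho)\le4/(pq)$ because $q-r\le p$. Lemma~\ref{lem:mp} then gives
\[
w(p,q)(1-\rho)\,\E_{p,q}\big[(k^2-p^2)\one_{p<k<q'}\big]
\lesssim\frac{q'-p}p\min\Big(1,\frac{q'-p}p\Big)\lesssim w(p,q')\,pq' .
\]
Integrate over $(p,q')$ using \eqref{eq:Plower}, and over $q\in(r,2r]$ using \eqref{eq:doubling}. The result is $\lesssim\Delta(r)P(r)\le\Delta(r)h(r)S$.
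\end{proof}

Together with \eqref{eq:J} and \eqref{eq:V}, the proposition gives $S\lesssim1+\delta S$. \emph{We now fix $\delta$ small enough that $S\lesssim1$.}

One consequence is the shell bound
\begin{equation}\label{eq:shell}
Z([s,2s])\lesssim h(s)/\gamma(s)\qquad\text{whenever }s\ge2r_0\text{ and }\Omega(s)\ge1 .
\end{equation}
Indeed, \eqref{eq:mass} restricted to $p\le s/2$, together with \eqref{eq:doubling}, gives $Z([s,2s])\Omega(s)\lesssim\gamma(s)h(s)$. This proves \eqref{eq:shell} if $\nu s^2\le\Omega(s)^{1/2}$. Otherwise $s\ge1$ and $\gamma(s)\lesssim\nu s^2$, and we use the bound $Z([s,2s])\le\eta/(2\nu s^2)$ from \eqref{eq:balance}.

\subsection{Ruling out condensation}

\begin{proposition}\label{prop:noring}
We have $\Omega(r_0)\lesssim1$.
\end{proposition}

\begin{proof}
Suppose not, and take a sequence of steady states along which $M=\Omega(r_0)^{1/2}\to\infty$. Write $r=r_0$ and $h=h(r_0)$.

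\emph{Step 1: the enstrophy lies on a thin shell.}
By the minimality of $r_0$, there are $s\uparrow r$ with $\Delta(s)>\delta$. So the integral $\int_{q\ge r}\frac{1+r^2}{1+q^2}Z(dq)$ is at least $\delta\Omega(r-)$. It is also at least $Z(\{r\})$, and hence at least $\delta M^2/2$.

By \eqref{eq:balance}, it follows that $\nu r^2\lesssim M^{-2}$, so $\gamma(r)\approx M$. By \eqref{eq:shell}, the range $q\ge2r$ contributes $\lesssim1/M$ to the same integral. Thus $Z([r,2r])\gtrsim M^2$.

We now use \eqref{eq:mass} at $r$. It gives
\begin{equation}\label{eq:variance}
\int_{p<r}(1-p/r)^2Z(dp)\lesssim h/M,\qquad
\int_{r\le q\le2r}(1-r/q)^2Z(dq)\lesssim h/M.
\end{equation}
Let $t=M^{-1/4}$, $r_1=(1+t)r$, and $\cR=[(1-t)r,r_1]$. Then
\begin{equation}\label{eq:offring}
Z((0,2r]\setminus\cR)\lesssim hM^{-1/2}.
\end{equation}
We also have
\begin{equation}\label{eq:back}
\iint\Big(1-\frac pq\Big)^2\min\Big(1,\frac{r^3}{q^3}\Big)\frac1{\gamma(q)}\lesssim h .
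\end{equation}
For $q\ge r$, this follows by summing \eqref{eq:mass} over dyadic shells. For $q<r$, use $1-p/q\le1-p/r$, the first bound in \eqref{eq:variance}, and $\int_{q\le r}\gamma(q)^{-1}Z(dq)\lesssim M$.

\emph{Step 2: the shell dissipates all of the energy.}
We show that $D(\cR^c)\to0$.

First consider $[2r,\infty)$. By \eqref{eq:shell}, the drag part of $D([2r,\infty))$ is $\lesssim\alpha\log(2+1/r)/M$. This tends to zero, since \eqref{eq:balance} gives $\alpha\le\min(1,\eps r^2/M^2)$. For every $L$, the viscous part is $\lesssim\log(2+L)/M+L^{-2}$. So $D([2r,\infty))\to0$.

Next fix $\tau\le1/16$ and let $r'=\tau\min(r,k_-)$, so that $h\lesssim\tau^{-2}r'^2$. By \eqref{eq:offring}, $D((r',2r]\setminus\cR)\to0$.

Finally, for $s\in[2r',4r']$, \eqref{eq:J} gives $r'^2D((0,r'])\le J(s)\le P(s)$. Integrate against $ds/s$ and apply \eqref{eq:Pint} with $R=r/2$. By \eqref{eq:offring} and \eqref{eq:back},
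\[
D((0,r'])\lesssim r'^{-2}\big(o(h)+(r'/r)^3h\big)\lesssim o(1)\tau^{-2}+\tau .
\]
Since $\tau$ is arbitrary, $D(\cR^c)\to0$.

Thus $D(\cR)\to\eps$. The enstrophy balance then gives $r\lesssim1$, so $h\approx r^2$. By \eqref{eq:J}, uniformly for $s\in[r,2r]$,
\begin{equation}\label{eq:Jring}
J(s)=\int\big(\min(s^2,k^2)-r^2\big)F(dk)+o(r^2).
\end{equation}

\emph{Step 3: $J$ grows linearly outside the shell.}
By \eqref{eq:offring} and \eqref{eq:shell}, $\Delta(r_1)\to0$. By Step 2, $V(r_1)=o(r^2)$. So Proposition~\ref{prop:causal} at $r_1$, combined with \eqref{eq:Jring}, gives
\begin{equation}\label{eq:Psmall}
cP(r_1)+\int(r^2-k^2)_+F(dk)=o(r^2).
\end{equation}
In particular, $\limsup r\le k_-$. Because $k_+>k_-$, there is $\xi_0\in(0,\frac14)$ such that $F([(1+2\xi_0)r,\infty))\ge c$ eventually. Fix $\xi\in(0,\xi_0)$. By \eqref{eq:Jring} and \eqref{eq:Psmall},
\begin{equation}\label{eq:linear}
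P(s)\ge J(s)\ge c\,\xi r^2-o(r^2)\qquad\text{for }s\in I:=[(1+\xi)r,(1+2\xi)r].
\end{equation}

\emph{Step 4: $P$ grows at most quadratically.}
We bound the average of $P(s)$ over $s\in I$, splitting the pairs into three classes.

If $q\le r_1$, then $B_s\le B_{r_1}$. These pairs contribute at most $P(r_1)=o(r^2)$.

If $q>r_1$ and $p\le r/2$, then $B_s\neq0$ forces $q\le2r$. By \eqref{eq:B} and \eqref{eq:offring}, these pairs contribute $\lesssim\xi^{-1}\Omega(r/2)Z((r_1,2r])/M=o(r^2)$ on average.

Finally, let $q>r_1$ and $p>r/2$. Then $B_s\ne0$ forces $q\le4p$, and $\theta\approx1/\gamma(q)$. We have $\E B_s\le\E(s^2-k^2)_+$. For $q>s$ this is an equality, and for $q\le s$ it follows from $\E k^2=q^2\le s^2$. Moreover,
\[
(s^2-k^2)_+\lesssim(r_1^2-k^2)_++\xi r^2\,\one_{|k-r|\le2\xi r}.
\]
By Lemma~\ref{lem:mp}, it follows that $\E B_s\lesssim\E B_{r_1}+\xi^2r^3/p$. By \eqref{eq:back}, these pairs contribute $\lesssim P(r_1)+\xi^2r^2$.

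Comparing with \eqref{eq:linear}, dividing by $r^2$, and passing to the limit gives $\xi\lesssim\xi^2$. This is false for small $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $s\ge2r_0$ and $\Omega(s)\ge1$, the first bound follows from \eqref{eq:shell} and \eqref{eq:doubling}. Otherwise $\Omega(2s)\lesssim1$, by Proposition~\ref{prop:noring} and \eqref{eq:doubling}. Then $Z([s,2s])\gamma(2s)\lesssim1+\nu s^2Z([s,2s])\lesssim1$, by \eqref{eq:balance}.

For the second bound, let $s_0$ be the first of the points $2r_0,4r_0,\dots$ at which $\Omega\ge1$. If there is none, we are done. As above, $\Omega(s_0)\lesssim1$. For $s=2^js_0$, \eqref{eq:shell} gives $\Omega(2s)^{3/2}-\Omega(s)^{3/2}\lesssim h(s)$. Summing over $j$ gives the claim, since $h(s)\le\min(s^2,1)$.
\end{proof}

\section{The spectrum in the inertial range}

Fix an inertial sequence. All limits are taken along it. Write $\gamma_*=\lambda\Omega(k_*)^{1/2}$.

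\subsection{Constant flux}

\begin{lemma}\label{lem:inertial}
We have $\gamma_*\gtrsim(\log k_*)^{1/3}$ eventually. For each fixed $L\geq 1$, the following hold.
\begin{enumerate}
\item[(a)] $\int\min(q^2,L^2k_*^2)\,D(dq)\to0$.
\item[(b)] Uniformly on $[k_*/L,Lk_*]$, both $\gamma$ and $\lambda\Omega^{1/2}$ equal $(1+o(1))\gamma_*$. Also, $Z([s,2s])\lesssim1/\gamma_*$ for all $s\ge k_*/L$.
\item[(c)] $P\to\eta$ uniformly on $[k_*/2,2k_*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r\ge k_+$ and any $L'\ge1$, \eqref{eq:J} and \eqref{eq:balance} give
\begin{equation}\label{eq:deficit}
\eta-J(r)=\int\min(q^2,r^2)D(dq)\le2\alpha\Omega(L'r)+2\nu\int_{q\le L'r}q^2Z(dq)+\frac\eta{L'^2}.
\end{equation}
Take $L'=2$ and use Theorem~\ref{thm:upper}. We find that eventually $P\ge J\ge\eta/2$ on $[k_+,k_*^{1/2}]$. Now apply \eqref{eq:Pint} with $r=k_*^{1/2}$ and $R=2r$. Its last term is $\lesssim\int_{q>R}(r/q)^3\gamma(q)Z(dq)$, which is $\lesssim1$ by Theorem~\ref{thm:upper}. Hence
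\[
\Omega(2k_*^{1/2})\gtrsim(\log k_*)^{2/3}.
\]
Theorem~\ref{thm:upper} now gives $Z([s,2s])\lesssim(\log k_*)^{-1/3}$ for $s\ge2k_*^{1/2}$. This implies (b). It also gives
\[
\nu\int_{q\le L'Lk_*}q^2Z(dq)\lesssim\nu k_*(\log k_*)^{2/3}+\nu(L'Lk_*)^2(\log k_*)^{-1/3}\to0 .
\]
So (a) follows from \eqref{eq:deficit}, since $L'$ is arbitrary.

For (c), let $r\in[k_*/2,2k_*]$. By (a), $J(r)\to\eta$ and $V(r)\to0$. It remains to show that $N(r)\to0$. By Proposition~\ref{prop:noring}, $r/2>r_0$ eventually.

If $p<r/2$ in \eqref{eq:PN}, then $k>r/2$. By \eqref{eq:thetareg}, \eqref{eq:V}, and Lemma~\ref{lem:window}, these pairs contribute
\[
\lesssim V(r)+\frac{T(r/2)}{\Omega(r/2)}\lesssim V(r)+\Delta(r/2),
\]
and $\Delta(r/2)\lesssim\gamma_*^{-3}$ by (b). If $p\ge r/2$, the integrand in \eqref{eq:PN} is $\lesssim r/(q\gamma_*)$. By (b), these pairs contribute $\lesssim\gamma_*^{-3}$.
\end{proof}

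\subsection{The pointwise equation}

Let $\kappa\in(0,\frac1{100})$ be a small absolute constant, fixed in Lemma~\ref{lem:bounded}. For a function $f$ on $[k_*/8,8k_*]$, put $f^p(k)=(1-p^2/k^2)f(k)$. For $y\in[k_*/4,4k_*]$, define
\[
\cL f(y)=\int_{p\le\kappa k_*}\frac1{p^2}\,\E_{p,y}\Big[\theta\,(k^2-p^2)\big(f^p(k)-f^p(y)\big)\Big]Z(dp).
\]
In this integral, $\theta\approx1/\gamma_*$ and the total mass of $Z(dp)$ is $\approx\gamma_*^2$.

\begin{lemma}\label{lem:equation}
Eventually $Z$ has a continuous density $\zeta$ on $[k_*/8,8k_*]$. The function $g(y)=\gamma_*k_*^2\zeta(y)/y$ satisfies $\int_{k_*/8}^{8k_*}g\,dy\lesssim k_*$, and
\begin{equation}\label{eq:harmonic}
|\cL g(y)|\le o(\gamma_*)(1+g(y))\qquad\text{uniformly on }[k_*/4,4k_*].
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi(k^2)=k^2\psi(k)$ in \eqref{eq:weak}, with $\psi$ smooth and compactly supported in $(k_+,\infty)$. Separating the terms containing $\psi(k)$, $\psi(q)$, and $\psi(p)$ gives $\Gamma(y)Z(dy)=G(y)\,dy$ on $(k_+,\infty)$, where
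\begin{align*}
G(y)&=y^2\iint w\,\theta(p,q,y)\,m_{p,q}(y),\\
\Gamma(y)&=2(\alpha+\nu y^2)+\int_{p<y}\frac{2(y^2-p^2)}{p^2y^2}\E_{p,y}[\theta(k^2-p^2)]Z(dp)\\
&\qquad+\int_{q>y}\frac{2(q^2-y^2)}{q^4}\E_{y,q}[\theta(q^2-k^2)]Z(dq).
\end{align*}
All of these integrals converge absolutely and locally uniformly, because $wm_{p,q}\lesssim p^{-3}$ and $\int p^{-3}Z(dp)<\infty$.

Let $G_1$ be the part of $G$ with $p\le\kappa k_*$, and let $\Gamma_1$ be the corresponding part of the first integral in $\Gamma$. Call the remainders $G_2$ and $\Gamma_2$. For $y\in[k_*/9,9k_*]$, Lemma~\ref{lem:inertial}(b) gives
\[
\Gamma_1\gtrsim\gamma_*,\qquad|\Gamma_2|\lesssim\alpha+\nu k_*^2+\gamma_*^{-2}=o(\gamma_*),\qquad G_2\lesssim k_*^{-1}\gamma_*^{-3}.
\]
For $G_2$, we used that $m_{p,q}(y)\ne0$ and $p>\kappa k_*$ force $q\approx p$. For the last integral in $\Gamma$, we used that its integrand is $\lesssim y/(q\gamma_*)$.

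Thus $\Gamma$ is bounded below by a positive number on this interval, and $Z$ has the bounded density $\zeta=G/\Gamma$ there. In particular, $\gamma$ is continuous there. By dominated convergence, so are $G$, $\Gamma$, and $\zeta$. The integral bound on $g$ is Lemma~\ref{lem:inertial}(b).

Both $\theta(p,q,y)$ and $y\,m_{p,q}(y)$ are symmetric in $(q,y)$. Using this to write $G_1$ as an expectation under $\E_{p,y}$, we obtain
\[
G_1(y)-\Gamma_1(y)\zeta(y)=\frac{2y}{\gamma_*k_*^2}\,\cL g(y).
\]
The left side equals $\Gamma_2\zeta-G_2$, which gives \eqref{eq:harmonic}.
\end{proof}

\subsection{The maximum principle}

For smooth $f$, we write the integrand of $\cL f(y)$ as $p^{-2}\E_{p,y}[\theta\,\Phi_f(k^2)]$, where
\[
\Phi_f(x)=(x-p^2)\big(f^p(\sqrt x)-f^p(y)\big).
\]
Since $\Phi_f(y^2)=0$, Lemma~\ref{lem:mp} shows that $\E_{p,y}\Phi_f(k^2)$ lies between $\frac12p^2y^2\inf\Phi_f''$ and $\frac12p^2y^2\sup\Phi_f''$.

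\begin{lemma}\label{lem:bounded}
Eventually $g\lesssim1$ on $[k_*/2,2k_*]$.
\end{lemma}

\begin{proof}
Let $W(k)=2\cdot8^4-(k_*/k)^4$. On $[k_*/8,8k_*]$, the function $W^p$ is increasing, and $W\approx1$. Since $\theta$ is nonincreasing, $\E[\theta\Phi_W]\le\theta(y)\E\Phi_W$. Also,
\[
\Phi_W''(x)=-2k_*^4x^{-3}+O(\kappa^2k_*^{-2})\le-ck_*^{-2},
\]
once we fix $\kappa$ small enough. Hence $\cL W\le-c\gamma_*$.

By the Hardy--Littlewood maximal inequality, there are $y_-\in[k_*/4,k_*/2]$ and $y_+\in[2k_*,4k_*]$ such that
\begin{equation}\label{eq:HL}
\int_{|k-y_\pm|\le d}g(k)\,dk\lesssim d\qquad\text{for all }0<d\le\kappa k_* .
\end{equation}
Let $\Lambda$ be the maximum of $g/W$ on $[y_-,y_+]$, attained at $y_0$. The function $g-\Lambda W$ vanishes at $y_0$. So $\cL(g-\Lambda W)(y_0)$ is the integral of $g-\Lambda W$ against a nonnegative kernel, and the part over $[y_-,y_+]$ is nonpositive.

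For each $p$, the kernel is comparable to a multiple of $(p^2-(k-y_0)^2)_+^{1/2}$. Outside $[y_-,y_+]$, this function decreases with the distance from the interval. By \eqref{eq:HL} and the layer cake formula, the exterior integral of $g$ against the kernel is at most $C$ times the exterior integral of the kernel. So if $\Lambda$ exceeds a fixed constant, the exterior part is also nonpositive.

In that case $\cL g(y_0)\le\Lambda\cL W(y_0)\le-c\Lambda\gamma_*$. This contradicts \eqref{eq:harmonic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $v(y)=\gamma_*y\zeta(y)=y^2g(y)/k_*^2$. We must show that $v(k_*)\to\lambda^2\eta/c_0$.

Since $0\le v\lesssim1$ on $[k_*/2,2k_*]$, there is a constant $A$ such that $v(y)-A(y/k_*-1)^2$ attains its maximum over this interval at some $y_0$ with $|y_0-k_*|\le k_*/4$. Then $v(k_*)\le v(y_0)$. Moreover,
\[
U(k):=v(y_0)+A(k/k_*-1)^2-A(y_0/k_*-1)^2\ge v(k),
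\]
with equality at $y_0$.

Put $f=k_*^2U/k^2$. Then $|\Phi_f'|\lesssim1$ and $|\Phi_f''|\lesssim k_*^{-2}$. Since $v\lesssim1$, \eqref{eq:thetabounds} gives $|\theta(k)-\theta(y_0)|\lesssim p/(k_*\gamma_*)$. Hence $|\E[\theta\Phi_f]|\lesssim p^2/\gamma_*$, and $|\cL f(y_0)|\lesssim\gamma_*$. With \eqref{eq:harmonic}, this gives $\cL(f-g)(y_0)\lesssim\gamma_*$. Equivalently,
\[
\int_{p\le\kappa k_*}\frac{k_*^2}{p^2}\,\E_{p,y_0}[U(k)-v(k)]\,Z(dp)\lesssim\gamma_*^2 .
\]
Since $U\ge v$ and $|U(k)-v(y_0)|\lesssim p/k_*$, for every fixed $\sigma\in(0,\kappa]$ we get
\begin{equation}\label{eq:flat}
\int_{p\le\sigma k_*}\E_{p,y_0}|v(k)-v(y_0)|\,Z(dp)\lesssim\sigma\gamma_*^2 .
\end{equation}

We now evaluate $P(y_0)$. By \eqref{eq:B} and Lemma~\ref{lem:inertial}(b), the pairs with $p>\sigma k_*$ contribute $O_\sigma(\gamma_*^{-3})$. For $p\le\sigma k_*$, write $Z(dq)=v(q)\,dq/(\gamma_*q)$. The first bound in \eqref{eq:B} and Lemma~\ref{lem:mp} give
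\[
w\,\E_{p,q}[\theta B_{y_0}]\lesssim k_*\gamma_*^{-1}m_{p,y_0}(q).
\]
So by \eqref{eq:flat}, replacing $v(q)$ with $v(y_0)$ changes $P(y_0)$ by $O(\sigma)$.

For these pairs we also have $w=2p^{-2}(1+O(\sigma))$ and $\theta=(1+o(1))\theta(p,y_0,y_0)$. The semicircle law on $[-1,1]$ has variance $1/4$, so Lemma~\ref{lem:mp} gives
\[
\int\E_{p,q}B_{y_0}\,\frac{dq}q=\frac{p^2}4(1+O(\sigma)).
\]
Finally, changing variables to the cumulative enstrophy $\mu=\Omega(p)$,
\[
\int_{p\le\sigma k_*}\theta(p,y_0,y_0)Z(dp)
=\int_0^{\Omega(\sigma k_*)}\frac{d\mu}{\lambda\sqrt\mu+(2+o(1))\gamma_*}
=(1+o(1))\frac{2c_0\gamma_*}{\lambda^2},
\]
because $\int_0^1(2+\sqrt s)^{-1}ds=2c_0$. Altogether,
\[
P(y_0)=c_0\lambda^{-2}v(y_0)+O(\sigma)+o(1).
\]
By Lemma~\ref{lem:inertial}(c), $P(y_0)\to\eta$. Since $\sigma$ is arbitrary, $v(y_0)\to\lambda^2\eta/c_0$. Hence $\limsup v(k_*)\le\lambda^2\eta/c_0$.

The same argument at a minimum point of $v(y)+A(y/k_*-1)^2$ gives \eqref{eq:flat} there, and hence the matching lower bound.
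\end{proof}

\section{Existence of steady states}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Constants in this proof may depend on $\alpha$ and $\nu$.

\emph{Step 1: continuity of $Q$.}
Let $X(\mu)=\inf\{k:\Omega(k)\ge\mu\}$ for $0<\mu<\Omega(\infty)$. By our convention for atoms, $Q(\phi)$ is an integral over $\mu<\mu'$ against $d\mu\,d\mu'$. In it, $p=X(\mu)$ and $q=X(\mu')$, and the values $\Omega(p),\Omega(q)$ in $\theta$ are replaced by $\mu,\mu'$. The integrand is zero when $p=q$.

Suppose that $Z_j\to Z$ weakly, with $\int(k^{-2}+k^2)Z_j(dk)$ bounded. Then $X_j\to X$ and $\Omega_j\to\Omega$ almost everywhere. Also, $m_{p,q}$ depends continuously on $(p,q)$ in $L^1$. So the integrands converge almost everywhere. They are $\lesssim q/p$, and hence bounded in $L^2(d\mu\,d\mu')$. By Vitali's theorem, $Q(\phi)$ converges. The same holds if we insert continuous cutoffs with values in $[0,1]$ that converge locally uniformly.

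\emph{Step 2: a truncated problem.}
Let $\chi_j:(0,\infty)\to[0,1]$ be continuous, supported in $[1/j,j]$, and equal to $1$ on $[2/j,j/2]$. Take $j$ large enough that $[k_-,k_+]\subset[1/j,j]$. Define $Q_j$ by replacing $\theta$ with $\theta\chi_j(p)\chi_j(q)\chi_j(k)$.

Let $\mathcal K$ be the set of nonnegative measures $e$ on $[1/j,j]$ with mass at most $\eps/2\alpha$. It is convex and weakly compact. For $e\in\mathcal K$ and $Z=k^2e$, we have $Q_j(\phi)=\int\phi(k^2)T_j(dk)$ for a signed measure $T_j$ on $[1/j,j]$. This measure has total mass zero. It also satisfies $T_j\ge-C_je$, since only the term $\ell$ in \eqref{eq:Q} can make it negative.

For small $t>0$, the map
\[
e\mapsto e+t\big(T_j+F-2(\alpha+\nu k^2)e\big)
\]
therefore sends $\mathcal K$ to itself. It is continuous by Step 1. By the Schauder--Tychonoff theorem, it has a fixed point $e_j$. The measure $Z_j=k^2e_j$ satisfies \eqref{eq:weak} with $Q_j$ in place of $Q$, and hence satisfies \eqref{eq:balance}.

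\emph{Step 3: removing the truncation.}
By \eqref{eq:balance}, along a subsequence $Z_j\to Z$ weakly, and $e_j\to k^{-2}Z+a\delta_0$ weakly on $[0,\infty)$ for some $a\ge0$. By Step 1, for bounded Lipschitz $\phi$,
\[
2\alpha a\,\phi(0)+\int\phi(k^2)(D-F)(dk)=Q(\phi).
\]
Take $\phi(x)=(r^2-x)_+$ with $r<k_-$. The identity $Q(\phi)=P(r)-N(r)$ and the bound on $P$ in Lemma~\ref{lem:Pupper} do not use stationarity. They give $2\alpha ar^2\le P(r)\lesssim r^4$, so $a=0$.

For a general Lipschitz $\phi$, apply the identity to $\phi(\min(x,L))$ and let $L\to\infty$, using dominated convergence.
\end{proof}

\end{document}
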